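\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bbm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\jj}{\mathbbm{j}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ei}{\operatorname{Ei}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Logarithmic potentials and Rohrlich's Theorem for the $j$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Our subject goes back to a modular analogue of Jensen's formula found by Rohrlich \cite{Rohrlich}. Throughout, $z=x+iy$ and $\z=u+iv$ lie in the upper half-plane $\H$, and we put $q:=e^{2\pi iz}$ and $p:=e^{2\pi i\z}$. Let $\Gamma:=\operatorname{PSL}_2(\Z)$, let $\omega_\z$ be the order of the stabilizer of $\z$ in $\Gamma$, and let $\Delta(z):=q\prod_{m\geq1}(1-q^m)^{24}$. We write $\langle\ ,\,\rangle$ for the Petersson inner product, regularized as in \eqref{eqn:inner} below.

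\begin{theorem}[Rohrlich]\label{thm:Rohrlich}
Set $\jj_0(z):=\frac16\log(y^6|\Delta(z)|)+1$. Every meromorphic modular function $f=1+O(q)$ for $\Gamma$ satisfies
\[
\langle 1,\log|f|\rangle=-2\pi\sum_{\z\in\Gamma\backslash\H}\frac{\ord_\z(f)}{\omega_\z}\jj_0(\z).
\]
\end{theorem}

For $n\in\N_0$, let $j_n$ be the polynomial in the $j$-function with $j_n=q^{-n}+O(q)$, so that $j_0=1$ and $j_1=j-744$. Bringmann and Kane \cite{BK} extended Theorem \ref{thm:Rohrlich} from $j_0$ to all $j_n$. The place of $\jj_0$ is then taken by a sesquiharmonic Maass form $\jj_n$, which is a preimage of $j_n$ under $\Delta_0:=-y^2(\partial_x^2+\partial_y^2)$. For $n\geq1$ they single it out as follows: it has no singularities in $\H$, its Fourier expansion has constant term zero, and the only growing terms are a multiple of $y$ and $\Ei(4\pi ny)\overline{q}^{\,n}$, where $\Ei$ is the exponential integral. To treat all $n\geq0$ together, we set
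\[
\phi_n(z):=\overline{q}^{\,n}\int_1^y e^{4\pi nt}\,\frac{dt}{t}.
\]
Thus $\phi_0(z)=\log(y)$, and $\phi_n(z)=\Ei(4\pi ny)\overline{q}^{\,n}+o(1)$ for $n\geq1$. The conditions on $\jj_n$ become
\begin{equation}\label{eqn:char}
\Delta_0(\jj_n)=j_n,\qquad \jj_n(z)=\phi_n(z)+a_ny+\delta_{n=0}+o(1)\quad\text{for some }a_n\in\C.
\end{equation}
Here $\delta_S$ is $1$ if $S$ holds and $0$ if not, and $o(1)$ refers to the limit at $i\infty$, uniformly in the real part. The function $\jj_0$ above satisfies \eqref{eqn:char} with $a_0=-\frac\pi3$.

In this paper we give a short, elementary proof of their theorem, including the existence of $\jj_n$.

\begin{theorem}[Bringmann--Kane]\label{thm:main}
Let $n\in\N_0$.
\begin{enumerate}
\item[\rm(1)] Exactly one smooth $\Gamma$-invariant function $\jj_n:\H\to\C$ satisfies \eqref{eqn:char}.
\item[\rm(2)] There is a constant $c_n$ with the following property. If $f=1+O(q)$ is a meromorphic modular form of weight $k$ for $\Gamma$, then the inner product below exists and
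\begin{equation}\label{eqn:main}
\left\langle j_n,\log\!\left(y^{\frac k2}|f|\right)\right\rangle=-2\pi\sum_{\z\in\Gamma\backslash\H}\frac{\ord_\z(f)}{\omega_\z}\jj_n(\z)+\frac{k}{12}c_n.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) is \cite[Theorem 1.3]{BK}. The case $k=0$ is \cite[Theorem 1.2]{BK}, and the case $n=k=0$ is Theorem \ref{thm:Rohrlich}. For $n\geq1$ our proof also shows that $c_n=\langle j_n,\log(y^6|\Delta|)\rangle$ and that \eqref{eqn:main} holds for $f=q^r(1+O(q))$ with any $r\in\Z$.
\end{remark}

We know of three earlier proofs. The one in \cite{BK} builds biharmonic Maass forms of weight two from Poincar\'e series and the automorphic Green's function, finds their Fourier and elliptic expansions, and applies Stokes' Theorem. Cogdell, Jorgenson, and Smajlovi\'c \cite{CJS} obtain the formula as a Maass--Selberg relation between Niebur's Poincar\'e series and the resolvent kernel. The most direct of the three is due to Jeon, Kang, Kim, and Matsusaka \cite{JKKM}, who prove a general Stokes identity and apply it to Taylor coefficients of weight two Maass--Poincar\'e series. All three first produce the function on the right of \eqref{eqn:main} by continuing a Poincar\'e series in its spectral parameter and differentiating, as was done earlier in \cite{JKK}. They then need the Fourier expansion of this function to evaluate boundary integrals.

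We go in the opposite direction and use the left side of \eqref{eqn:main} to construct $\jj_n$. Consider
\begin{equation}\label{eqn:Udef}
P_\z(z):=\Delta(z)\big(j(z)-j(\z)\big),\qquad U_n(\z):=\left\langle j_n,\log\!\left(y^6|P_\z|\right)\right\rangle.
\end{equation}
As a function of $\z$, the integral $U_n$ is $\Gamma$-invariant because $j(\z)$ is. Dividing $P_\z(z)$ by the factors $\gamma z-\z$ shows that $U_n$ is locally a logarithmic potential, which gives its Laplacian. Dividing instead by $1-q/p$ gives its behavior at $i\infty$. These two facts say that $(c_n-U_n)/(2\pi)$ satisfies \eqref{eqn:char}, and the theorem follows. No Poincar\'e or Eisenstein series, analytic continuation, Kronecker limit formula, or contour integral around the divisor is needed, and elliptic points require no separate treatment. We use only Poisson's equation in the plane and textbook facts about $j$ and $\Delta$ \cite[Chapter VII]{Serre}.

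\begin{remark}
The reduction to the forms $P_\z$ is taken from \cite{BK}, where it is traced to Petersson. Solving a Poisson equation by integrating against a Green's function is classical, and the role of $\log|j(z)-j(\z)|$ as a Green's function is familiar from Gross and Zagier \cite{GZ}. The factor $1-q/p$ is the first factor of the Monster denominator formula, but we do not use that formula. Our argument relies on the Hauptmodul $j$, whereas \cite{CJS,JKKM} also cover groups of higher genus. We do not discuss the generating functions studied in \cite{BK}.
\end{remark}

In Section \ref{sec:prelim} we define the inner product and record two simple lemmas. The Laplacian of $U_n$ is computed in Section \ref{sec:Laplace}, and its behavior at $i\infty$ in Section \ref{sec:cusp}. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\section{Inner products and logarithmic potentials}\label{sec:prelim}

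\subsection{The regularized inner product}
Let $\F:=\{z\in\H:|x|\leq\frac12,\ |z|\geq1\}$, let $\F_T$ be its part with $y\leq T$, and let $d\mu:=y^{-2}dx\,dy$. For a real-valued function $G$ that is integrable on every $\F_T$, not necessarily modular, we put
\begin{equation}\label{eqn:inner}
\langle j_n,G\rangle:=\lim_{T\to\infty}\int_{\F_T}j_nG\,d\mu
\end{equation}
if the limit exists. In \cite{BK}, shrinking discs around the singularities of $G$ are removed as well. This gives the same value, since logarithmic singularities are integrable. Complex-valued functions are called harmonic if their real and imaginary parts are.

\begin{lemma}\label{lem:tail}
Let $\Omega\subset\C$ be open and $T\geq1$. Suppose that $h(w,q)$ is holomorphic for $w\in\Omega$ and $|q|<1$, and has no zero with $|q|\leq e^{-2\pi T}$. Then
\[
\int_T^\infty\left(\int_{-\frac12}^{\frac12}j_n(z)\log\!\left(y^6|h(w,q)|\right)dx\right)\frac{dy}{y^2}
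\]
converges and is harmonic in $w$.
\end{lemma}

\begin{proof}
The inner integral is harmonic in $w$ and equals
\[
6\delta_{n=0}\log(y)+\int_{-\frac12}^{\frac12}\left(j_n(z)-q^{-n}\right)\log|h|\,dx+\int_{-\frac12}^{\frac12}q^{-n}\log|h|\,dx.
\]
The middle term is bounded for $y\geq T$, locally uniformly in $w$. So is the last, because it does not depend on $y$: writing $\log|h|=\re\sum_{m\geq0}\alpha_m(w)q^m$, it equals $\frac12\alpha_n(w)$ if $n\geq1$ and $\re\alpha_0(w)$ if $n=0$. Hence the outer integral converges locally uniformly in $w$.
\end{proof}

\subsection{Logarithmic potentials}
We write $dA$ for Lebesgue measure on $\C$.

\begin{lemma}\label{lem:potential}
Let $\rho\in L^{3/2}(\C)$ have compact support. Then $V(w):=\int_\C\rho(t)\log|t-w|\,dA(t)$ is continuous on $\C$. On any open set where $\rho$ is smooth, $V$ is smooth and its Euclidean Laplacian is $2\pi\rho$.
\end{lemma}

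\begin{proof}
Continuity follows from H\"older's inequality, as $\log|t|$ is locally in $L^3$ and translation is continuous in $L^3$. For smooth $\rho$ the second claim is Poisson's equation \cite[Section 2.2.1, Theorem 1]{Evans}. A cutoff function reduces the general case to this one, since a potential is harmonic off the support of its density.
\end{proof}

\section{The Laplacian of the inner product}\label{sec:Laplace}

Recall that $j$ induces a bijection $\Gamma\backslash\H\to\C$ and takes the value $j(\z)$ with multiplicity $\omega_\z$ at $\z$. Thus $P_\z=1+O(q)$ is a holomorphic modular form of weight $12$ that vanishes only on the orbit $\Gamma\z$, and there to order $\omega_\z$.

\begin{lemma}\label{lem:Laplace}
The inner product $U_n(\z)$ exists for all $\z\in\H$. It is a smooth function of $\z$, and $\Delta_0(U_n)=-2\pi j_n$.
\end{lemma}

\begin{proof}
Let $\z$ vary in an open disc $D$ whose closure lies in $\H$. Choose $T\geq1$ such that all $\Gamma$-translates of $D$ lie below the line $y=T$. By Lemma \ref{lem:tail} with $h(\z,q)=P_\z(z)$, the part of $U_n(\z)$ coming from $y\geq T$ converges and is harmonic on $D$.

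To treat $\F_T$, let $S$ be the finite set of $\gamma\in\Gamma$ for which $\gamma\F$ meets $D$. The holomorphic function $P_\z(z)$ on $\H\times\H$ vanishes on each graph $\z=\gamma z$, and two such graphs share at most one point. Dividing out one factor at a time, we get
\[
P_\z(z)=R(z,\z)\prod_{\gamma\in S}(\gamma z-\z)
\]
with $R$ holomorphic. For fixed $z\in\F$, the order of $\z\mapsto j(z)-j(\z)$ at a point $\z_0\in D$ is the number of $\gamma\in\Gamma$ with $\gamma z=\z_0$, and all these $\gamma$ lie in $S$. Hence $R$ has no zero on $\F\times D$, and so $\int_{\F_T}j_n\log(y^6|R|)\,d\mu$ is harmonic on $D$.

Up to a harmonic function, $U_n(\z)$ therefore equals
\[
\sum_{\gamma\in S}\int_{\F_T}j_n(z)\log|\gamma z-\z|\,d\mu(z)=\int_K\frac{j_n(z)}{y^2}\log|z-\z|\,dx\,dy,\qquad K:=\bigcup_{\gamma\in S}\gamma\F_T,
\]
where we used the invariance of $j_n\,d\mu$. The compact set $K\subset\H$ contains $D$ by the choice of $S$ and $T$. By Lemma \ref{lem:potential}, $U_n$ is smooth on $D$ with Euclidean Laplacian $2\pi j_n(\z)v^{-2}$.
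\end{proof}

\section{The behavior of the inner product at the cusp}\label{sec:cusp}

\begin{lemma}\label{lem:cusp}
There are constants $a_n$ and $c_n$ such that, as $v\to\infty$,
\[
U_n(\z)=c_n-2\pi\big(\phi_n(\z)+a_nv+\delta_{n=0}\big)+o(1).
\]
For $n\geq1$ we have $c_n=\langle j_n,\log(y^6|\Delta|)\rangle$.
\end{lemma}

\begin{proof}
The function $pP_\z(z)=p\,\Delta(z)j(z)-p\,j(\z)\Delta(z)$ is holomorphic for $|p|,|q|<1$ and vanishes for $p=q$. Thus
\[
P_\z(z)=\left(1-\frac qp\right)h(p,q)
\]
with $h$ holomorphic for $|p|,|q|<1$, and we read off that $h(p,0)=1$ and $h(0,q)=\Delta(z)/q$. If $v>1$, then $\omega_\z=1$ and the only points of $\F$ equivalent to $\z$ are integer translates of $\z$. So the only zero of $P_\z$ on $\F$ is the simple zero $q=p$. It follows that $h\neq0$ whenever $|p|<e^{-2\pi}$ and $z\in\F\cup\{i\infty\}$. By Lemma \ref{lem:tail} with $T=1$ and the compactness of $\F_1$, the function $p\mapsto\langle j_n,\log(y^6|h|)\rangle$ is harmonic for $|p|<e^{-2\pi}$. In particular it is continuous at $p=0$, that is,
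\begin{equation}\label{eqn:part1}
\left\langle j_n,\log\!\left(y^6|h|\right)\right\rangle=\left\langle j_n,\log\!\left(y^6|\Delta/q|\right)\right\rangle+o(1).
\end{equation}

It remains to pair $j_n$ with $\log|1-q/p|$. On $\F$ we split $j_n=b_n+\delta_{y\geq1}q^{-n}$, so that $b_n=O(|q|)$. Since $dx\,dy=(2\pi|q|)^{-2}dA(q)$, the measure $b_n\,d\mu$ on $\F$ has a compactly supported density of size $O(|q|^{-1})$ in the $q$-plane. This density lies in $L^{3/2}$, so its potential is continuous at $p=0$ by Lemma \ref{lem:potential}. As $\log|1-q/p|=2\pi v+\log|q-p|$, we obtain
\begin{equation}\label{eqn:part2}
\int_\F b_n\log\left|1-\frac qp\right|d\mu=2\pi v\int_\F b_n\,d\mu+\int_\F b_n\log|q|\,d\mu+o(1).
\end{equation}

The term $\delta_{y\geq1}q^{-n}$ contributes $\int_1^\infty M(y)y^{-2}dy$, where $M(y):=\int_{-1/2}^{1/2}q^{-n}\log|1-q/p|\,dx$. As in the proof of Jensen's formula, we expand
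\[
\log\left|1-\frac qp\right|=
\begin{cases}
-\re\sum_{m\geq1}\frac1m(q/p)^m&\text{if }y>v,\\[2pt]
2\pi(v-y)-\re\sum_{m\geq1}\frac1m(p/q)^m&\text{if }y<v.
\end{cases}
\]
This gives, for $y\neq v$,
\[
M(y)=
\begin{cases}
2\pi\big(v-\min(y,v)\big)&\text{if }n=0,\\[2pt]
-\frac{1}{2n}\,\overline{p}^{\,n}e^{4\pi n\min(y,v)}&\text{if }n\geq1.
\end{cases}
\]
In both cases $M$ extends continuously to $y=v$, is constant for $y\geq v$, and satisfies $M'(y)=-2\pi\overline{p}^{\,n}e^{4\pi ny}$ for $y<v$. Integration by parts yields
\begin{equation}\label{eqn:part3}
\int_1^\infty M(y)\frac{dy}{y^2}=M(1)+\int_1^vM'(y)\frac{dy}{y}=2\pi\delta_{n=0}(v-1)-2\pi\phi_n(\z)+o(1).
\end{equation}

Adding \eqref{eqn:part1}, \eqref{eqn:part2}, and \eqref{eqn:part3} proves the expansion, with
\[
a_n:=-\delta_{n=0}-\int_\F b_n\,d\mu,\qquad c_n:=\left\langle j_n,\log\!\left(y^6|\Delta/q|\right)\right\rangle+\int_\F b_n\log|q|\,d\mu.
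\]
For $n\geq1$ the last integral equals $\langle j_n,\log|q|\rangle$, because $q^{-n}\log|q|$ has mean zero in $x$. This gives the stated value of $c_n$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By \eqref{eqn:Udef} and Lemmas \ref{lem:Laplace} and \ref{lem:cusp}, the function
\begin{equation}\label{eqn:jjdef}
\jj_n:=\frac{c_n-U_n}{2\pi}
\end{equation}
is $\Gamma$-invariant and smooth, and it satisfies \eqref{eqn:char}. Let $H$ be the real or imaginary part of the difference of two such functions. Then $H$ is $\Gamma$-invariant and harmonic, and $H(z)=ay+o(1)$ for some real $a$. Thus $H$ tends to $-\infty$, $0$, or $\infty$ at the cusp, so it attains a maximum or a minimum on $\F$, and hence on $\H$. By the maximum principle $H$ is constant, and then $H(z)=ay+o(1)$ forces $H=0$.

(2) Let $f=q^r(1+O(q))$ have weight $k$, and put $e_\z:=\ord_\z(f)/\omega_\z\in\frac16\Z$. In what follows $\z$ runs through $\Gamma\backslash\H$. The valence formula states that $r+\sum_\z e_\z=\frac k{12}$. Hence $f^6\Delta^{-6r}\prod_\z P_\z^{-6e_\z}$ has weight zero. It has no zeros or poles and takes the value $1$ at $i\infty$, so it is identically $1$. Therefore
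\[
\log\!\left(y^{\frac k2}|f|\right)=r\log\!\left(y^6|\Delta|\right)+\sum_\z e_\z\log\!\left(y^6|P_\z|\right).
\]
If $r=0$, then pairing with $j_n$ and using \eqref{eqn:jjdef} gives
\[
\left\langle j_n,\log\!\left(y^{\frac k2}|f|\right)\right\rangle=\sum_\z e_\z\big(c_n-2\pi\jj_n(\z)\big)=-2\pi\sum_\z e_\z\,\jj_n(\z)+\frac k{12}c_n.
\]
If $n\geq1$ and $r$ is arbitrary, then the middle expression gains the term $rc_n$ by Lemma \ref{lem:cusp}, and the right side is unchanged.
\end{proof}

\begin{remark}
We close by checking that the explicit formula for $\jj_n$ in \cite[Section 3]{BK} gives the same function. This is not used above. Let $n\geq1$, and let $F(z,s)$ be $2\pi\sqrt n$ times Niebur's Poincar\'e series of index $-n$. By \cite[Theorems 1, 5, and 6]{Niebur}, $F$ is holomorphic in $s$ near $1$ and satisfies $\Delta_0(F)=s(1-s)F$. Moreover, uniformly for $s$ near $1$,
\[
F(z,s)=2\pi\sqrt{ny}\,I_{s-\frac12}(2\pi ny)e^{-2\pi inx}+\beta(s)y^{1-s}+O\!\left(e^{-y}\right),\qquad F(z,1)=j_n(z)+\beta(1),
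\]
with $\beta$ holomorphic. In view of Kronecker's limit formula, the function defined in \cite{BK} is
\[
-\partial_sF(z,1)-\beta(1)\jj_0(z)+C,
\]
where the constant $C$ is chosen to make the constant term vanish. Its image under $\Delta_0$ is $F(z,1)-\beta(1)=j_n(z)$. By \cite[10.38.6]{NIST}, the $s$-derivative of the Bessel term at $s=1$ is $-\Ei(4\pi ny)\overline{q}^{\,n}-E_1(4\pi ny)q^{-n}=-\phi_n(z)+o(1)$. The terms in $\log(y)$ cancel, so the function equals $\phi_n(z)+\frac\pi3\beta(1)y+o(1)$. It thus satisfies \eqref{eqn:char}, and it agrees with \eqref{eqn:jjdef} by Theorem \ref{thm:main} (1).
\end{remark}

\begin{thebibliography}{99}
\bibitem{BK} K. Bringmann and B. Kane, \emph{An extension of Rohrlich's theorem to the $j$-function}, Forum Math. Sigma \textbf{8} (2020), e3; arXiv:1903.06868.
\bibitem{CJS} J. Cogdell, J. Jorgenson, and L. Smajlovi\'c, \emph{Kronecker limit functions and an extension of the Rohrlich--Jensen formula}, Nagoya Math. J. \textbf{252} (2023); arXiv:2101.09599.
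\bibitem{Evans} L. Evans, \emph{Partial differential equations}, 2nd ed., Grad. Stud. Math. \textbf{19}, Amer. Math. Soc., 2010.
\bibitem{GZ} B. Gross and D. Zagier, \emph{On singular moduli}, J. Reine Angew. Math. \textbf{355} (1985), 191--220.
\bibitem{JKK} D. Jeon, S.-Y. Kang, and C. H. Kim, \emph{Cycle integrals of a sesqui-harmonic Maass form of weight zero}, J. Number Theory \textbf{141} (2014); arXiv:1212.6695.
\bibitem{JKKM} D. Jeon, S.-Y. Kang, C. H. Kim, and T. Matsusaka, \emph{A unified approach to Rohrlich-type divisor sums}, arXiv:2410.12571.
\bibitem{Niebur} D. Niebur, \emph{A class of nonanalytic automorphic functions}, Nagoya Math. J. \textbf{52} (1973), 133--145.
\bibitem{NIST} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov}.
\bibitem{Rohrlich} D. Rohrlich, \emph{A modular version of Jensen's formula}, Math. Proc. Cambridge Philos. Soc. \textbf{95} (1984), 15--20.
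\bibitem{Serre} J.-P. Serre, \emph{A course in arithmetic}, Grad. Texts in Math. \textbf{7}, Springer, 1973.
\end{thebibliography}

\end{document}
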